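# A Perfect Three-State Cellular Automaton for Density Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density classification task asks for a cellular automaton that, on a ring of any size, turns every binary configuration into the uniform configuration of its majority symbol. Land and Belew proved in 1995 that no two-state automaton does this. The known solutions relax the task, for example by changing the output convention, switching rules, tolerating errors or updating cells sequentially. We show that one additional state is enough. A single deterministic synchronous automaton over $\{0,1,\#\}$ takes every binary ring of every size $n$ to the correct fixed point $0^n$ or $1^n$ in $O(n^2\log n)$ steps. Three states is the minimum. The construction also yields an exact characterisation of the functions that can be computed in this way with any finite number of states. The presentation borrows the terminology and two-level semantics of the higher-order field calculus.

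## 1 Introduction

A ring of identical finite-state cells is one of the simplest systems in which local interaction must produce a global result. Its standard benchmark is *density classification* [2, 3]. Each cell starts with a bit and all cells apply the same local rule in parallel. The ring must end in $1^n$ if ones were in the majority, and in $0^n$ if zeros were. The rule may not depend on $n$.

Land and Belew [4] proved that no rule with two states succeeds on all inputs. Their theorem leaves open whether the obstacle is locality or the lack of working symbols. Could a rule with a fixed number of extra states solve the task exactly, and remove those states before it stops? The closest results either leave auxiliary information on the ring [10] or give up parallel updating [11]. We know of no earlier solution, and no impossibility proof, for any fixed number of states above two.

In this paper we answer the question with the smallest possible alphabet: **three states suffice**, for the threshold $1/2$ and for every other rational threshold. We also determine all the functions of a binary ring that can be computed with such a clean ending. They are the linear-space functions that satisfy the evident symmetry conditions.

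Our terminology and two-level presentation come from the higher-order field calculus of Viroli, Audrito, Damiani, Pianini and Beal [1]. There, devices holding the same function *tag* form a cluster that computes in isolation. An adequacy theorem then connects a global description of the computation with the actions of single devices. We give tags to segments of the ring, and let all but the first segment of each cluster erase themselves and display their local answer. If the erasure was premature, the surviving tag is enough to undo it. If the whole ring is one cluster, there is no first segment, and only the answer remains.

Section 2 reviews earlier work and explains the difficulty. Section 3 fixes the problem and the syntax of configurations. Sections 4 and 5 give the denotational and operational semantics of the construction. Section 6 states the results, Section 7 works through an example, and Section 8 concludes. The proofs are in Appendix A.

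## 2 Related Work and Background

### 2.1 Density classification and its relaxations

The impossibility theorem of [4] extends to probabilistic two-state rules [5]. Positive results can be grouped by the requirement that they drop.

- *A different output.* Rule 184 reveals the majority through the local patterns that survive in a non-uniform configuration [6].
- *More than one rule.* The task is solved by running one rule for a time that depends on $n$ and then switching to another [7].
- *Errors, or parameters that depend on $n$.* Stochastic rules reach any prescribed accuracy on a given ring [8]. Many-state diffusion rules classify exactly when their parameters are adapted to the ring [9].
- *Auxiliary information that stays.* Bacquey [10] finds the minimal period of a periodic configuration by merging intervals. He uses this to solve a relaxed task, in which the final configuration need not be $0^n$ or $1^n$.
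- *Sequential updating.* Perrotin, Balbi and Ruivo [11] reach the clean fixed point using an intermediate alphabet, with the cells updated one at a time in a fixed order.
- *A different space.* The task has also been studied on other networks [12], and for random configurations on infinite lattices [5, 13].

Our automaton keeps all the original requirements except the number of states.

Several of our tools are known. Merging segments by comparing neighbours appears in [10], and related constructions on the infinite line appear in [14]. Alternating the order of comparison is a device from leader election on rings [15]. The initial segmentation uses Krieger's marker argument [16]. The new ingredient is the reversible erasure of clusters.

### 2.2 Why a clean ending is difficult

Suppose that a rule takes the ring $011$ to $111$ in $T$ steps. Run it on
$$(011)^k\,0^{k+1},$$
which has a majority of zeros. After $T$ steps, all but a bounded part of the periodic stretch has become a run of ones. The cells inside this run have the same state and the same surroundings as cells that held ones from the start. Taken at face value, the ring now has a large majority of ones.

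No correct rule can avoid this event. It has to erase locally periodic regions, and it cannot know whether the period continues around the ring. It must therefore keep, at the edge of each erased region, enough information to recover what was erased. This must work at every scale, while other parts of the ring are at other stages of the computation. Finally, the records themselves must vanish when the period does cover the ring.

### 2.3 Tags, clusters and restriction

In [1], a field of function values divides a network into clusters. Two functions count as equal when their syntactic tags agree, and having the same behaviour is not enough. Evaluation inside a cluster is unaffected by what happens outside, which is called the *restriction* property.

We make a similar distinction. The tag of a segment is a finite description of its input, and its *colour* is the answer it would give. Segments of equal colour can have different densities, so one cannot stand in for another. Segments of equal tag can. As in [1], we first describe the computation globally, then describe it locally, and prove that the two descriptions agree. No theorem of [1] is assumed.

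## 3 The Problem and the Syntax of Configurations

### 3.1 Clean solutions

A cellular automaton has a finite state set $Q\supseteq\{0,1\}$ and a local rule of finite radius, applied to all cells at once. We identify a ring $x\in Q^n$ with its $n$-periodic extension to $\mathbb Z$, and we work on $\mathbb Z$ throughout. In particular, a segment that fills the ring has two distinct neighbours, both translates of itself.

An automaton **solves** $g:\{0,1\}^+\to\{0,1\}$ **cleanly** if the all-$0$ and all-$1$ configurations are fixed and, for every $n\ge1$, every $x\in\{0,1\}^n$ reaches $g(x)^n$.

We call $g$ **admissible** if, for all nonempty words $u,v$ and all $k\ge1$,
$$g(0)=0,\qquad g(1)=1,\qquad g(uv)=g(vu),\qquad g(u^k)=g(u).$$
For a rational $\theta\in(0,1)$, let $g_\theta(x)=1$ exactly when the proportion of ones in $x$ exceeds $\theta$. This function is admissible. A clean solution of $g_{1/2}$ solves density classification, and sends ties to $0^n$.

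### 3.2 Letters and blocks

The construction has a constant $K\ge2$. It summarises input words of length between $K$ and $4K-1$ by **letters**. We treat two instances together.

- In the **counting instance**, $g=g_\theta$. The letter of a word is the pair (length, number of ones). The constant $K$ is chosen in Section 5.2.
- In the **literal instance**, $g$ is any admissible function computable in deterministic linear space. The letter of a word is the word itself, and $K=2$.

In both instances, a sequence of letters determines the value of $g$ on the concatenated words. We call this value the **colour** of the sequence.

After the first step, a configuration is a concatenation of **plain cells** and **blocks**. A plain cell holds just $0$ or $1$. A block occupies as many cells as its letter specifies, and holds a record with these fields:

| Field | Contents |
|---|---|
| letter | the summary of the input on these cells |
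| delimiters | two bits, `first` and `last` |
| gate | `none`, `ready` or `released` |
| status | `none`, `join` or `cut` |
| two workspaces | in each, some marks and room for one *head* |
| seed | optionally, a binary word of length less than $K$ |

A head is a finite control that moves from block to block. It uses one workspace on its own segment and the other when it visits the segment to its left.

## 4 Denotational Semantics

The denotation of an input $x$ is a finite sequence of segmentations of $\mathbb Z$, each coarser than the one before. It does not refer to time or to the states of cells.

### 4.1 The initial segmentation

**Lemma 1 (Markers).** *There is a translation-invariant rule of finite radius that selects a set of* markers *in every $x\in\{0,1\}^{\mathbb Z}$, with the following properties.*

1. *Distinct markers are at distance at least $K$.*
2. *If $m<m'$ are consecutive markers and $m'-m\ge4K$, then $x[m,m'+K]$ has a period $p<K$. Every cell of $[m,m')$ can compute the same such $p$ from a neighbourhood of bounded radius.*
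3. *If there are no markers, then all of $x$ has a period $p<K$, and every cell can compute it in the same way.*

In cases 2 and 3, the **seed at cell $i$** is the word $x[i,i+p)$. The seeds of one interval are rotations of each other, so $g$ takes the same value on all of them.

Let $x$ be $n$-periodic and suppose it has markers. The intervals $[m,m')$ between consecutive markers form the segmentation $\mathcal S_1$. We divide each of them into blocks:

- A **short** interval, of length less than $4K$, is a single block.
- A **long** interval is divided from the left into blocks of length $2K$, except that the last block has length in $[2K,4K)$.

This division is fixed for the whole computation. The **tag** of a segment is the sequence of the letters of its blocks.

### 4.2 Rounds

Fix an order on letters. Let $\prec$ order tags first by their number of letters and then lexicographically. Let $\prec_r$ be $\prec$ when $r$ is odd, and its reverse when $r$ is even.

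In round $r$, each segment $B\in\mathcal S_r$ is compared with its left neighbour $A$ and receives a **verdict**:
$$
\begin{cases}
\textit{same} & \text{if } \operatorname{tag}(A)=\operatorname{tag}(B),\\
\textit{join} & \text{if } \operatorname{tag}(A)\prec_r\operatorname{tag}(B),\\
\textit{cut} & \text{if } \operatorname{tag}(B)\prec_r\operatorname{tag}(A).
\end{cases}
$$
A **cluster** is a maximal run of segments with equal tags. Thus the segments with verdict *same* are exactly those that are not first in their cluster.

The round is **final** if every verdict is *same*. Otherwise, $\mathcal S_{r+1}$ keeps only the left boundaries of the segments with verdict *cut*.

### 4.3 Properties

**Lemma 2 (Soundness of the denotation).** *Let $x$ be an $n$-periodic input with markers. Every segment of every round has at most $n$ cells. Some round $R=O(\log n)$ is final, and every segment of $\mathcal S_R$ has colour $g(x)$.*

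## 5 Operational Semantics

### 5.1 Head semantics

In one step a head can read its block and the items next to it, edit its block, and move to an adjacent block. It can also write a new block on the plain cells immediately to its right, or replace its own block by plain cells.

**The initial state.** At time 1, each short interval is a block with both delimiters, gate `ready`, and a head that starts the script below for round 1.

In a long interval only the first block is present. It carries `first`, the seed at its first cell, and a special head called a **filler**. The other cells of the interval are plain, and hold the value of $g$ on the seed.

A filler examines the plain cells between its block and the next block to the right.

- If there are at least $4K$ of them, it writes a block of length $2K$ and moves onto it, taking along the appropriately rotated seed.
- Otherwise it writes one block over all of them, with `last` set and gate `ready`. It moves onto this block, discards the seed, and starts the script for round 1.

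In both cases it computes the new letter from the seed.

**The script.** The head of a segment $B$ remembers the parity of its round. Write $A$ for the segment to the left of $B$.

1. *Wait for $A$.* Walk to the first block of $B$. Wait until a block with gate `ready` lies immediately to its left. Then reset the status of the first block of $B$ to `none`.
2. *Compare.* Compute the verdict of $B$ and the colour of $B$, and remove all marks made. Set the gate of the last block of $A$ to `released`, moving back onto $B$ in the same step.
3. *Wait to be read.* Walk to the last block of $B$. Wait until its gate is `released`, and reset it to `none`.
4. *Act on the verdict.*
   - *same*: Replace the blocks of $B$ by plain cells of its colour, **from right to left**. Disappear with the first block.
   - *join*: Set the status of the first block to `join`, and disappear.
   - *cut*: Set the status of the first block to `cut`, and sweep.

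**The sweep.** The *current piece* is initially $B$. The head stands on the last block of the current piece and looks at the next cell. There are four cases.

- The cell is plain. The head writes a copy of the letters and delimiters of the current piece, starting at that cell. The copy becomes the current piece.
- The cell begins a block with status `join`. The head resets that status and walks to the next `last` delimiter. The segment it has crossed becomes the current piece.
- The cell begins a block with status `none`. The head waits.
- The cell begins a block with status `cut`. The sweep ends.

When the sweep ends, the head walks back to its own `cut` and clears all marks and interior delimiters. It returns to the last block, sets the gate to `ready`, changes parity, and restarts the script.

A segment of $\mathcal S_r$ is **completed** at the moment its last gate becomes `ready`, provided that all of the following then hold:

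- its blocks are present, with the correct letters;
- it has only its two outer delimiters, and no marks;
- its other gates and statuses are `none`, except possibly for a `cut` on its first block;
- its head starts the script with the parity of $r$.

**Subroutines.** Tags are compared and copied by shuttling between two places and marking one block at a time. On $\ell$ blocks this takes $O(\ell^2)$ steps, and the head carries a bounded number of letters.

In the counting instance, write $\theta=a/b$ and give the letter $(l,k)$ the value $bk-al$. The colour is $1$ exactly when the sum of the values is positive. The head keeps a register $s$, initially $0$. It repeatedly finds an unmarked block whose value has sign opposite to $s$, or any unmarked block if $s=0$. It marks that block and adds its value to $s$. Throughout, $|s|\le4bK$. When no such block remains, the whole sum has the sign of $s$. This also takes $O(\ell^2)$ steps.

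In the literal instance, the head computes the colour by simulating a linear-space machine for $g$ on the marks of its segment.

We call the synchronous evolution of all heads from the initial state the **block run** of $x$.

### 5.2 Cell semantics

**Encoding.** In the counting instance, a record consists of a bounded number of flags and a bounded number of integers of size $O(K)$. Here we count the length of the seed but not its symbols. A record therefore fits in $h=O(\log K)$ bits, with a constant that depends only on $\theta$. Choose $K$ so that $h+1\le K$, and encode a block as
$$\#\;\;\langle\text{record: }h\text{ bits}\rangle\;\;\langle\text{seed, if any}\rangle\;\;0\cdots0 .$$
This fits, because every block has length at least $K$ and a block with a seed has length $2K$. The states used are $\{0,1,\#\}$.

In the literal instance, the first cell of a block holds an auxiliary state that represents the entire record, and the other cells hold $0$.

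In both instances, auxiliary states occur exactly at the first cells of blocks. A cell can therefore tell, from a bounded neighbourhood, whether it is plain and, if it is not, which block it belongs to.

**The start rule.** By Lemma 1, a rule of some finite radius $\rho_0$ maps a binary input to the encoding of the initial state in Section 5.1. We let it write the value of $g$ on the seed at every cell that is not in the first block of an interval. This also covers inputs without markers.

A constant input has no markers, and $g(0)=0$ and $g(1)=1$. Hence the start rule leaves a cell unchanged whenever its neighbourhood of radius $\rho_0$ is constant.

**The block rule.** Every action of a head reads and changes a bounded number of cells. One step of the block run is therefore given by a local rule. We define that rule arbitrarily on neighbourhoods that never arise.

**The automaton.** A cell applies the start rule if there is no auxiliary state within distance $\rho_0+8K$. Otherwise it applies the block rule.

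## 6 Properties of the Automaton

We first relate the two semantics and then state the main results. All proofs are in Appendix A.

### 6.1 Isolation and adequacy

Different parts of the ring may be in different rounds at the same time. The first theorem says that this causes no interference. It plays the role of the restriction property in [1].

**Theorem 3 (Isolation).** *In the block run of a periodic input with markers, each filler completes its own interval of $\mathcal S_1$. Every other head executes the script for a completed segment $B$ of some $\mathcal S_r$. Let $A$ and $C$ be the left and right neighbours of $B$ in $\mathcal S_r$.*

1. *The head of $B$ leaves step 1 only after $A$ is completed. It leaves step 3 only after the head of $C$ has finished step 2 of round $r$.*
2. *From the completion of $B$ until its head leaves step 3, the letters and delimiters of $B$ do not change. In this period the only other head on $B$ is the head of $C$, during its step 2.*
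3. *If the verdict of $B$ is* cut, *its sweep stays in the segment of $\mathcal S_{r+1}$ that begins with $B$, and meets no other head. If the sweep ends, that segment is completed.*

**Theorem 4 (Adequacy).** *For a periodic input with markers, the configuration of the automaton at each time $t\ge1$ encodes the block run at time $t$. Every segment of $\mathcal S_1,\dots,\mathcal S_R$ is eventually completed. The segments of the final round $R$ are then all replaced by plain cells of their colour. In the counting instance this takes $O(Rn^2)$ steps.*

### 6.2 Density classification and beyond

**Theorem 5 (Three states suffice).** *For every rational $\theta\in(0,1)$, there is a deterministic synchronous cellular automaton with states $\{0,1,\#\}$ that solves $g_\theta$ cleanly. It takes $O(n^2\log n)$ steps on rings of size $n\ge2$.*

The theorem of Land and Belew states that no automaton with states $\{0,1\}$ takes every ring with a strict majority to the uniform fixed point of that majority [4]; see also [5]. Hence **the minimum number of states for perfect density classification is exactly three**.

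**Theorem 6 (Characterisation).** *A function $g:\{0,1\}^+\to\{0,1\}$ is solved cleanly by some cellular automaton if and only if it is admissible and computable in deterministic linear space.*

## 7 An Example

To keep the example small, we start from segments of a single bit and write each tag as its input word.

The ring $(011)^3\,0000$ has six ones and seven zeros. Round 1 keeps the boundaries at which a $1$ is followed by a $0$. Up to rotation, this gives
$$\mathcal S_2:\qquad 0000011\;\mid\;011\;\mid\;011 .$$
In round 2 the verdicts are *cut*, *join* and *same*. The last segment erases itself and displays its colour as $111$. If these plain cells were read as input, the ring would have seven ones and the wrong majority.

They are never read that way. The sweeping head crosses the first $011$, finds a plain cell, and copies $011$ back. Round 3 has a single segment per period, so it is final. That segment erases itself, and the ring becomes $0^{13}$.

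Now take the ring $(011)^3$. Round 1 gives three segments $011$. Each of them behaves in round 2 exactly as the erased segment above did. This time no head survives to sweep, and the ring stays at $1^9$. A segment never needs to learn which of the two situations it is in.

## 8 Conclusion and Future Work

The impossibility of perfect density classification depends on having only two states. One more state gives an exact synchronous solution on all rings, and that state is absent from the final configuration. With more states, the same construction computes every function that symmetry and memory allow.

The result is one of existence. The radius of the three-state rule is a very large constant, and we have not optimised it or the running time. The rule assumes a binary input and makes no promise for initial configurations that contain $\#$.

It remains open whether three states suffice with a small radius, and whether linear time is possible. Another question is whether the method extends to tori of higher dimension, where an erased cluster has no single first member.

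## A Appendix: Proofs of the Main Theorems

### A.1 The denotational semantics

**Proof of Lemma 1.** Let $W_i=x[i-2K,i+2K]$. List the words of length $4K+1$ that have no period less than $K$ as $v_1,\dots,v_s$. At stage $j=1,\dots,s$, select every $i$ such that $W_i=v_j$ and no marker from an earlier stage lies at distance less than $K$ from $i$. This rule is translation-invariant and has radius at most $(s+2)K$.

If $W_i=W_{i+d}$ with $0<d<K$, then $W_i$ has period $d$. So two markers of the same stage are at distance at least $K$. Markers of different stages are at distance at least $K$ by construction. This proves item 1.

Call $i$ *far* if no marker lies at distance less than $K$ from it. If $W_i$ were some $v_j$, then either $i$ or an earlier marker near $i$ would have been selected. So for far $i$ the least period $p(i)$ of $W_i$ is less than $K$.

Suppose $i$ and $i+1$ are both far, and put $d=\gcd(p(i),p(i+1))$. The theorem of Fine and Wilf [17] says that a word with periods $p$ and $q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$. The overlap of $W_i$ and $W_{i+1}$ has length $4K$, so it has period $d$. The overlap contains a full period of each window, and $d$ divides both periods. Both windows therefore have period $d$, and minimality gives $p(i)=p(i+1)$.

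Thus $p(\cdot)$ has a constant value $p$ on any interval of far cells. The union of their windows has period $p$, because any two of its cells at distance $p$ lie in a common window.

Between markers $m<m'$ with $m'-m\ge4K$, the far cells are those of $[m+K,m'-K]$. Their windows cover $[m-K,m'+K]$. Every cell of $[m,m')$ is within distance $K$ of one of them, so it can compute $p$. This proves item 2. If there are no markers, every cell is far, which proves item 3. ∎

**Proof of Lemma 2.** Each segmentation is $n$-periodic, since it is defined from $x$ in a translation-invariant way. Let $m_r$ be the number of boundaries of $\mathcal S_r$ in a period. Then $1\le m_1\le n$.

If round $r$ is not final, the cyclic sequence of tags is not constant. It therefore has both a strict ascent and a strict descent for $\prec_r$. Hence $1\le m_{r+1}<m_r$. Every segmentation thus has a boundary in each period, so segments have at most $n$ cells.

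Suppose that neither round $r$ nor round $r+1$ is final, and put $d=m_r-m_{r+1}$. Consider a boundary that survives round $r$ together with both of its neighbouring boundaries. In round $r+1$ it separates the same two segments, and the order is reversed, so it is removed. A boundary that survives both rounds must therefore be adjacent to one of the $d$ boundaries removed in round $r$. Consequently
$$m_{r+2}\le\min(m_r-d,\;2d)\le\tfrac23\,m_r .$$
So some round $R=O(\log n)$ is final.

All segments of $\mathcal S_R$ have the same tag, and $m_R$ consecutive segments make up a period of $x$. In the counting instance they have equal lengths and equal numbers of ones, so each has the density of $x$. In the literal instance they carry the same word $u$, and $x$ is a rotation of $u^{m_R}$. In both cases their colour is $g(x)$. ∎

### A.2 Isolation

**Proof of Theorem 3.** We use induction on time. We assume that all the assertions have held so far, and check the next action of each head.

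Every boundary of $\mathcal S_{r+1}$ is a boundary of $\mathcal S_r$, and a head survives a round exactly when its left boundary does. So each boundary has one head attached to it. That head works, in consecutive rounds, on the segments that begin at the boundary.

*Fillers.* Consider a long interval that is not yet completed. By item 1, the head of the next interval has not left step 1, so the first block of that interval is still in place. No other head has entered the long interval. The filler therefore sees exactly the unwritten part of its own interval.

That part has at least $2K$ cells initially, and again after every nonfinal write. So the filler produces the division into blocks of Section 4.1. By Lemma 1 the seed gives the correct letters. The last write completes the interval.

*Item 1.* Fix the boundary between $A$ and $B$, and consider the gate immediately to its left. Only three actions set this gate in an existing block:

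- it becomes `ready` when a segment ending at the boundary is completed;
- it becomes `released` when the head attached to the boundary finishes step 2;
- it becomes `none` when the head on the left leaves step 3.

A block that is erased and later copied back has gate `none`.

The round-$(r+1)$ segment ending at this boundary, if there is one, is completed by a sweep that has covered $A$. This happens after the head of $A$ has left step 3, and hence after the head of $B$ has written `released`. So the gate takes the values `ready`, `released` and `none` in this order, once in each round.

When the head of $B$ begins step 1 of round $r$, it has itself overwritten the `ready` of every earlier round. Any `ready` that it sees therefore comes from the completion of $A$.

Similarly, the gate at the right end of $B$ was set to `ready` when $B$ was completed. Any `released` that the head of $B$ sees there was written afterwards, by the head of $C$ in round $r$. This proves item 1.

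*Item 2.* The head of $B$ changes no letter or delimiter before step 4. Another head could enter $B$ only as a filler, as a visitor in step 2, or in a sweep.

Fillers stay in their own intervals. Visitors of earlier rounds left these cells when they wrote `released`, before the sweep that completed $B$ reached them. That sweep was made by the head of $B$ itself.

In round $r$, the only visitor of $B$ is the head of $C$. It changes no letter or delimiter, and it leaves when it writes `released`. A sweep of round $r$ enters $B$ only after seeing a plain cell or `join` at its start, and these appear only in step 4. A head of a later round needs a completed segment containing $B$, which does not yet exist. This proves item 2.

By items 1 and 2, both $A$ and $B$ are intact throughout step 2 of the head of $B$. The verdict and the colour that it computes are therefore those of Section 4.2.

*Item 3.* Consider a sweep of round $r$. Suppose that its current piece is a segment $D\in\mathcal S_r$ with the correct letters, and that the original head of $D$ has left step 3. This holds at the start of the sweep. Let $E$ be the right neighbour of $D$ in $\mathcal S_r$.

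By item 1, the head of $E$ has finished step 2 of round $r$. So $E$ has been completed, and any old status on its first block has been reset. What the sweeping head sees at the start of $E$ can therefore come only from round $r$. There are four cases.

- *A plain cell.* Then $E$ has verdict *same*. Erasure runs from right to left, so all of $E$ is plain and its head is gone. Since $\operatorname{tag}(E)=\operatorname{tag}(D)$ and letters determine block lengths, the copy of $D$ covers exactly the cells of $E$. It restores the letters of $E$.
- *Status `join`.* Then $E$ is intact and its head is gone.
- *Status `cut`.* Then the left boundary of $E$ is the next boundary of $\mathcal S_{r+1}$. This status is reset only when the head of $E$ leaves step 1 of round $r+1$. By item 1, that happens after the present sweep has completed its segment.
- *Status `none`.* The head waits and changes nothing.

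In the first two cases, the head of $E$ has left step 3, so the visitor of $E$ has left as well. The supposition then holds for the new current piece $E$.

Sweeps never cross a `cut` boundary, so different sweeps of round $r$ cover disjoint intervals. When the sweep ends, it has covered exactly one segment of $\mathcal S_{r+1}$. The interior gates and statuses of that segment have been reset. The final cleaning therefore completes it. This proves item 3.

Finally, at most two heads are ever on one block, and they use different workspaces. By the order of events above, no two heads write the same field in the same step. The block run is thus well defined. ∎

### A.3 Adequacy

**Lemma 7.** *At every time of the block run, any two adjacent plain cells hold the same value.*

*Proof.* Consider the right cell of the pair.

Suppose first that it has been plain since time 1. It then lies in a long interval that is not yet completed. The left cell lies in the same interval, since the interval begins with a block. All plain cells of that interval hold the value of $g$ on its seed.

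Otherwise the right cell was last erased in some round $r$, as part of a segment $B$ with verdict *same*. Let $A$ be the left neighbour of $B$. The left cell lies in $A$ or in $B$. Both segments were completed before the erasure of $B$ began, so the left cell has not been plain since an earlier round.

Nor can the left cell have been erased in a later round. If round $r$ is not final, then $A$ and $B$ belong to the same segment of $\mathcal S_{r+1}$. That segment cannot be completed while the right cell is still plain.

So the left cell was erased in round $r$, and it holds the colour of $A$ or of $B$. These colours agree, because the tags do. ∎

**Proof of Theorem 4.** *The automaton follows the block run.* At time 0 there are no auxiliary states. Every cell applies the start rule, which produces the initial state of the block run.

Suppose that the configuration at time $t\ge1$ encodes the block run. A cell with an auxiliary state within distance $\rho_0+8K$ applies the block rule, and so is updated correctly.

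Consider any other cell. Blocks are shorter than $4K$, so every cell within distance $\rho_0$ of it is plain. By Lemma 7 this neighbourhood is constant, and the start rule leaves the cell unchanged. The block run also leaves it unchanged. Indeed, a head writes only on cells less than $8K$ from the first cell of its own block. The claim follows by induction on $t$.

*Progress.* The fillers complete all segments of $\mathcal S_1$ in $O(n)$ steps. Suppose that all segments of $\mathcal S_r$ have been completed by time $T$. We give the time bounds for the counting instance. In the literal instance each subroutine terminates, and the same argument applies without the bounds.

A `ready` gate keeps its value until the head that waits for it changes it. So after time $T$ no head of round $r$ is held up in step 1. Step 2 involves no waiting and concerns at most $2n$ blocks. All heads of round $r$ have therefore finished step 2 by time $T+O(n^2)$.

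A `released` gate also keeps its value until its owner resets it. Within $O(n)$ further steps, every segment of $\mathcal S_r$ has therefore been erased or has received the status `join` or `cut`.

If round $r$ is final, all segments have been erased and no head remains. Otherwise, by the proof of Theorem 3, each of these outcomes stays visible until the sweep from the left reaches it. So no sweep waits any longer. A sweep covers at most $n$ blocks, and copying a piece of $\ell$ blocks takes $O(\ell^2)$ steps. Every sweep therefore ends within $O(n^2)$ more steps, and completes its segment of $\mathcal S_{r+1}$.

Induction on $r$ gives the theorem. ∎

### A.4 Density classification and the characterisation

We first check that, in either instance, the automaton solves $g$ cleanly. The two uniform binary configurations are fixed by the start rule. Let $x\in\{0,1\}^n$.

If $x$ has no markers, then by Lemma 1 it is the periodic extension of a seed $u$. The word $x^{|u|}$ is a rotation of $u^n$, so admissibility gives $g(u)=g(x)$. The start rule produces $g(x)^n$ in one step.

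If $x$ has markers, Theorem 4 shows that every cell eventually becomes plain, with the colour of a segment of the final round. By Lemma 2, this colour is $g(x)$.

**Proof of Theorem 5.** Use the counting instance. Its states are $\{0,1,\#\}$, and its rule depends only on $\theta$. By Lemma 2 and Theorem 4 it takes $O(Rn^2)=O(n^2\log n)$ steps. ∎

**Proof of Theorem 6.** If $g$ is admissible and computable in deterministic linear space, the literal instance solves it cleanly.

Conversely, suppose that an automaton solves $g$ cleanly. The uniform configurations are fixed, so $g(0)=0$ and $g(1)=1$. The rings $uv$ and $vu$ define translates of one configuration on $\mathbb Z$, and the rings $u$ and $u^k$ define the same configuration. Hence $g$ is admissible. To compute $g(x)$, simulate the automaton on the ring $x$ until $0^n$ or $1^n$ appears. This uses $O(n)$ space. ∎
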